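\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pslc}{\mathrm{PSL}(2,\mathbb{C})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title{The chaotic part of the $\pslc$-character variety of a compression body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compression body without toroidal boundary whose fundamental group is a free product of at least three nontrivial groups. We determine, up to measure zero, where $\out(\pi_1(M))$ acts on the $\pslc$-character variety with a nonzero Lyapunov exponent. This happens exactly at the redundant characters, those that send a proper free factor to a dense subgroup. In particular, for $n\ge3$ exactly one ergodic component of the action of $\out(F_n)$ has nonzero exponents. We also show that if toroidal boundary is present, almost every character in the main component is redundant.
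\end{abstract}

The subject of this paper is the part of the $\pslc$-character variety of a compression body $M$ on which $\out(\pi_1(M))$ acts chaotically. We identify this part up to measure zero, and we describe its invariant functions in terms of the interior boundary of $M$.

A guiding problem in the study of such actions is to split the character variety into a region where the action is properly discontinuous and a region where it is as ergodic as the obvious invariants allow (see the surveys \cite{can}, \cite{cms}). For the free group $F_n$, with $n\ge3$, there is a candidate for each region. Minsky (\cite{min}) proved that the action is properly discontinuous on the primitive-stable characters. Gelander and Minsky (\cite{gm}) proved that it is ergodic on the redundant characters. A question going back to Minsky and Lubotzky (\cite{min}, \cite{lub}) is whether these two sets together have full measure. Lee (\cite{lee}) extended Minsky's construction to compression bodies, obtaining the domain of discontinuity $\mathcal{SS}(M)$ of separable-stable characters.

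Write $G=\pi_1(M)=G_1*\cdots*G_n$, where $G_1,\dots,G_k$ are the groups of the interior boundary components and the other factors are infinite cyclic. We assume throughout that $n\ge3$. The character variety
$$\X(M)=\Hom(G,\pslc)/\!\!/\pslc$$
carries the Lebesgue measure class. A character $[\rho]$ is \emph{redundant} if $\rho(A)$ is dense in $\pslc$ for some proper free factor $A$ of $G$. We denote the set of redundant characters by $\RR(M)$.

The invariant measure on $\X(M)$ is infinite, so we measure chaos inside compact sets. Fix a finite symmetric generating set $S$ of $\out(G)$, and let $K$ be a compact set of positive measure in the smooth locus $\X$ defined in Section \ref{measure}. The \emph{walk confined to $K$} picks $s\in S$ uniformly at random and moves from $x$ to $sx$ if $sx\in K$. Otherwise it stays at $x$. Let $\lambda_K(x)$ be the top Lyapunov exponent of the derivative along this walk. Confined walks are examples of the \emph{bounded subsystems} of Definition \ref{subsystem}.

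\begin{theorem}\label{main}
Let $M$ be a compression body without toroidal boundary components and with $n\ge3$.
\begin{enumerate}
\item[(a)] Let $K_1\subset K_2\subset\cdots$ be a compact exhaustion of $\X$. For almost every character $x$,
$$x\in\RR(M)\quad\Longleftrightarrow\quad\lambda_{K_j}(x)>0\ \text{ for infinitely many } j.$$
\item[(b)] In every bounded subsystem, all Lyapunov exponents vanish at almost every non-redundant character.
\item[(c)] Every $\out(G)$-invariant measurable function on $\RR(M)$ is almost everywhere a function of the characters of $G_1,\dots,G_k$.
\end{enumerate}
\end{theorem}

Thus redundancy is the only source of exponential instability on sets of positive measure. For a handlebody of genus at least three, the action has exactly one ergodic component with nonzero exponents.

Theorem \ref{main} falls short of showing that $\mathcal{SS}(M)\cup\RR(M)$ has full measure. We do not prove that the recurrent characters with zero exponents form a null set, nor that almost every wandering character is separable-stable. When $M$ has toroidal boundary, a case not treated in \cite{lee}, neither difficulty arises.

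\begin{theorem}\label{tori}
Let $M$ be a compression body with $n\ge3$ and at least one toroidal boundary component. Let $\X_0(M)$ be the component of $\X(M)$ containing the discrete faithful characters. Almost every character in $\X_0(M)$ is redundant, and every invariant measurable function on $\X_0(M)$ is almost everywhere a function of the characters of $G_1,\dots,G_k$. If all interior boundary components are tori, then $\out(G)$ acts ergodically on $\X_0(M)$.
\end{theorem}

For handlebodies, part (c) of Theorem \ref{main} is the theorem of Gelander and Minsky. Our proof of (c) adapts their argument, which goes back to Gelander's work on compact groups (\cite{gel}). Parts (a) and (b) are, to our knowledge, new for free groups as well. The proof of (b) combines three classical ideas: enlarging a density point by an expanding map, Pesin's tempered estimates, and rescaling in the style of Zalcman (\cite{zal}). The positivity in (a) rests on a criterion of Ledrappier (\cite{led}).

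In rank two, where there are no redundant characters, the study of the action was begun by Bowditch (\cite{bow}). Rebelo and Roeder developed a Fatou--Julia theory for it (\cite{rr}), and Tan, Zhang and Zhang recently proved Bowditch's conjecture on the properly discontinuous region in the type-preserving case (\cite{tzz}). For compact target groups and large rank, Cantat, Dupont and Martin-Baillon derive rigidity theorems from redundancy (\cite{cdm}).

The paper is organized as follows. Section \ref{prelim} collects facts about free products, dense subgroups and Lyapunov exponents. In Section \ref{redundant} we prove part (c) of Theorem \ref{main}. In Section \ref{zero} we prove part (b), by showing that a positive exponent would produce holomorphic discs of non-redundant characters that are too large to exist. Section \ref{positive} completes the proof of part (a), and Section \ref{toroidal} proves Theorem \ref{tori}.

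\section{Preliminaries}\label{prelim}

We write $P=\pslc$ and $\g$ for its Lie algebra. Zariski density is taken over $\C$. Until Section \ref{toroidal}, $M$ has no toroidal boundary.

\subsection{Free products}

For $i>k$ let $t_i$ generate $G_i$. Let $G^{(l)}$ be the free product of the $G_i$ with $i\ne l$. For $w\in G^{(l)}$, the \emph{slide} of $G_l$ by $w$ is the automorphism that fixes $G^{(l)}$ and either conjugates $G_l$ by $w$, if $l\le k$, or sends $t_l$ to $wt_l$, if $l>k$. By a theorem of Fouxe-Rabinovitch (see \cite{mm}), $\aut(G)$ is generated by slides, automorphisms of the factors and permutations of isomorphic factors. In particular it is finitely generated. By the theorems of Grushko and Kurosh, every proper free factor of $G$ lies in the image of some $G^{(l)}$ under an automorphism.

\subsection{The invariant measure}\label{measure}

For $i\le k$, let $H_i\subset\Hom(G_i,P)$ be the set of representations with Zariski dense image. It has full measure, and it is a principal $P$-bundle over a complex manifold $B_i$ of characters. Goldman's symplectic form (\cite{gol1}) gives $B_i$ an $\out(G_i)$-invariant volume. Combining this with Haar measure on the fibers gives a measure on $H_i$ invariant under $\aut(G_i)$ and under conjugation. For $i>k$, let $H_i=\Hom(G_i,P)=P$ with Haar measure.

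By Fubini's theorem, slides preserve the product measure on $\prod H_i$. Hence so does $\aut(G)$. Let $\X$ be the quotient by $P$ of the set of Zariski dense representations in $\prod H_i$. This is a complex manifold, open and of full measure in $\X(M)$. It inherits a smooth positive $\out(G)$-invariant measure $\mu$. Restriction to the surface factors is an equivariant submersion
$$\pi:\X\to B=B_1\times\cdots\times B_k.$$
For a handlebody, $B$ is a point.

Choose a finite generating set of each $G_i$. Let $\mathcal W$ consist of these generators and their products in pairs. Each element of $\mathcal W$ lies in some $G_i*G_j$, which is a proper free factor because $n\ge3$. Define
$$F:\X\to\C^{\mathcal W},\qquad F([\rho])=(\tr^2\rho(g))_{g\in\mathcal W}.$$

\begin{lemma}\label{generic}
There is an open set $\X'\subset\X$ of full measure on which $F$ is an immersion and $\rho(G_i*G_j)$ is Zariski dense for all $i\ne j$.
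\end{lemma}

\begin{proof}
The second condition fails on a nowhere dense analytic subset. For the first, lift the images of the generators to $\mathrm{SL}(2,\C)$. The character of the lifted tuple is determined by the traces of products of at most three of its members. Each triple trace satisfies a monic quadratic equation whose coefficients are polynomials in the single and double traces (\cite{gol2}). Since $F$ determines the single and double traces up to sign, $F$ is finite-to-one. It is therefore an immersion off a nowhere dense analytic subset.
\end{proof}

\subsection{Dense subgroups}

\begin{lemma}\label{dense}
A subgroup of $P$ is dense if and only if it contains loxodromic elements $a,b$ without a common fixed point such that
$$\tr^2a\notin\R\qquad\text{and}\qquad|\tr^2a-4|+|\tr[a,b]-2|<1.$$
\end{lemma}

\begin{proof}
These conditions define a nonempty open set of pairs, so every dense subgroup contains such a pair. Conversely, such a pair generates a non-elementary group, which is not discrete by J{\o}rgensen's inequality (\cite{jor}). A proper closed subgroup of $P$ that is neither elementary nor discrete preserves a circle, so its squared traces are real.
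\end{proof}

It follows that $\RR=\RR(M)\cap\X$ is open.

\begin{lemma}\label{family}
Let $\rho_t:A\to P$ be a holomorphic family of representations of a finitely generated group, parametrized by a domain in $\C$. Suppose some member has Zariski dense image. If for some $g\in A$ the function $\tr^2\rho_t(g)$ is nonconstant and takes a value in $(0,4)$, then some member has dense image.
\end{lemma}

\begin{proof}
Zariski density fails only on a discrete set of parameters. By the open mapping theorem, we can therefore choose $t$ so that $\rho_t(A)$ is Zariski dense and $\rho_t(g)$ is an irrational rotation. Choose a conjugate $q$ of $g$ such that $\rho_t(q)$ and $\rho_t(g)$ have no common fixed point. Some power $\rho_t(g^N)$ is so close to the identity that the pair $\rho_t(g^N),\rho_t(q)$ satisfies the inequality of Lemma \ref{dense}. Now move $t$ slightly to make $\tr^2\rho_t(g^N)$ non-real. Both elements become loxodromic, and Lemma \ref{dense} applies.
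\end{proof}

\begin{lemma}\label{pairs}
If $a,b\in P$ are loxodromic, then $a$ and some conjugate of $b$ generate a dense subgroup. Any three loxodromic elements have conjugates, each two of which generate a dense subgroup.
\end{lemma}

\begin{proof}
Lift to $\mathrm{SL}(2,\C)$, assume $a=\mathrm{diag}(\alpha,\alpha^{-1})$, and put $\tau=\tr b$. The matrices
$$b_t=\begin{pmatrix}t&1\\ t(\tau-t)-1&\tau-t\end{pmatrix},\qquad t\in\C,$$
are conjugate to $b$, and $\tr ab_t$ is a nonconstant affine function of $t$. When $t(\tau-t)\ne1$, the elements $a$ and $b_t$ have no common fixed point and generate a Zariski dense group. Lemma \ref{family} gives the first statement.

An irreducible pair is determined up to conjugacy by the traces of its members and of their product. Moreover, the three single and three double traces of a triple in $\mathrm{SL}(2,\C)$ can be prescribed arbitrarily (\cite{gol2}). Prescribing the double traces by the first statement gives the second.
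\end{proof}

\subsection{Lyapunov exponents}\label{lyap}

\begin{definition}\label{subsystem}
A \emph{bounded subsystem} consists of an invertible measure-preserving transformation $T$ of a standard probability space $\Omega$ and measurable maps $x:\Omega\to\X$ and $\gamma:\Omega\to\out(G)$ such that
$$x(T\omega)=\gamma(\omega)\,x(\omega).$$
We require that $\gamma$ take finitely many values, that $x(\Omega)$ be relatively compact, and that the law of $x$ be absolutely continuous with respect to $\mu$.
\end{definition}

For $j\in\Z$, let $A^j(\omega):T_{x(\omega)}\X\to T_{x(T^j\omega)}\X$ be the cocycle generated by the derivative of $\gamma(\omega)$. Its top exponent is the invariant function
$$\lambda(\omega)=\lim_{j\to\infty}\tfrac1j\log\|A^j(\omega)\|.$$
The action preserves $\mu$ and $x(\Omega)$ is relatively compact, so the exponents sum to zero. Hence $\lambda\ge0$, and all exponents vanish wherever $\lambda=0$.

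We use Oseledets' theorem in its tempered form (see \cite{bp}). Almost everywhere there is an invariant splitting $E(\omega)\oplus E'(\omega)$ into complex subspaces, with $E\ne0$. Nonzero vectors in $E$ grow at rate $\lambda$, and vectors in $E'$ grow at smaller rates. For each $\epsilon>0$ there is a measurable function $C\ge1$ such that, for all $j\ge0$,
\begin{equation}\label{tempered}
\begin{gathered}
\|A^j(\omega)\|\le C(\omega)e^{(\lambda+\epsilon)j},\qquad
\|A^{-j}(\omega)|_{E}\|\le C(\omega)e^{-(\lambda-\epsilon)j},\\
C(T^{\pm1}\omega)\le e^{\epsilon}C(\omega).
\end{gathered}
\end{equation}

The walk confined to $K$ is a Markov chain. It is reversible with respect to $\mu|_K$, since $s$ carries $K\cap s^{-1}K$ onto $K\cap sK$ preserving $\mu$. Its two-sided stationary process $(x_m,s_m)_{m\in\Z}$ of positions and chosen generators is a bounded subsystem. Here $\gamma=s_0$ if the move is made, and $\gamma=1$ otherwise.

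An invariant function of a stationary Markov chain depends only on the current state. Since $s_1$ is independent of $(x_0,s_0)$, the top exponent is a function $\lambda_K(x_0)$ of the position alone, and
\begin{equation}\label{invariance}
\lambda_K(sx)=\lambda_K(x)\quad\text{for } s\in S \text{ and almost every }x\in K\cap s^{-1}K.
\end{equation}

The following criterion is proved in \cite{led}. It extends results of Furstenberg, Virtser, Guivarc'h and Royer.

\begin{theorem}[Ledrappier]\label{ledrappier}
Let $(\zeta_m)$ be a stationary Markov chain on a standard Borel space. Let $A$ be a measurable map from that space to $\mathrm{GL}(q,\R)$, with $A$ and $A^{-1}$ bounded. Suppose that almost surely all Lyapunov exponents of $A(\zeta_{m-1})\cdots A(\zeta_0)$ vanish. Then there is a measurable family of probability measures $m_\zeta$ on $\mathbb{RP}^{q-1}$ with $A(\zeta_0)_*m_{\zeta_0}=m_{\zeta_1}$ almost surely.
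\end{theorem}

\section{Redundant representations}\label{redundant}

Let $\RR_l\subset\X$ be the open set on which $\rho(G^{(l)})$ is dense. Then $\RR$ is the union of the $\out(G)$-translates of the sets $\RR_l$. The next proposition is part (c) of Theorem \ref{main}.

\begin{proposition}\label{ergodic}
If $f$ is an invariant measurable function on $\RR$, then $f=c\circ\pi$ almost everywhere for an invariant measurable function $c$ on $B$.
\end{proposition}

\begin{proof}
We may assume $f$ is bounded. Regard it as a function of representations, extended by zero outside $\RR$.

Fix $\sigma=(\sigma_1,\dots,\sigma_k)\in B$. For almost every $\sigma$, the image of each $\sigma_i$ contains a loxodromic element. Let $Y_i\subset H_i$ be the conjugacy class $\sigma_i$ if $i\le k$, and the set of loxodromic elements of $P$ if $i>k$. Each $Y_i$ is connected, and up to a null set it is a homogeneous space of $P$. For almost every $\sigma$, the restriction of $f$ to $Y=\prod Y_i$ is measurable and almost everywhere invariant under slides.

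A dense subgroup of $P$ acts ergodically on every homogeneous space of $P$, because the action of $P$ on $L^\infty$ is weak-$*$ continuous. Applying this to the slides of $G_l$ gives:
\begin{quote}
$(*)$ On the set where the coordinates other than $y_l$ generate a dense subgroup, $f$ is almost everywhere independent of $y_l$.
\end{quote}

Let $D_{ij}\subset Y_i\times Y_j$ be the set of pairs whose images together generate a dense subgroup. It is open by Lemma \ref{dense}, and it projects onto both factors by Lemma \ref{pairs}. By $(*)$, over $D_{ij}$ we have $f=f_{ij}(y_i,y_j)$ almost everywhere for some function $f_{ij}$.

For distinct $i,j,l$, the equality $f_{ij}(y_i,y_j)=f_{il}(y_i,y_l)$ holds almost everywhere that both sides are defined. With $y_i$ fixed, the two sides are functions of independent variables ranging over nonempty open sets. Hence both equal a function $\varphi_i(y_i)$. It follows that $\varphi_i(y_i)=\varphi_j(y_j)$ almost everywhere on $D_{ij}$. Since $D_{ij}$ is open and projects onto $Y_i$, the function $\varphi_i$ is almost everywhere constant near each point of $Y_i$. By connectedness, all the $\varphi_i$ equal one constant $c(\sigma)$.

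On $\RR_l$, statement $(*)$ allows us to move $y_l$ into the nonempty open set where $(y_i,y_l)\in D_{il}$. Hence $f=c\circ\pi$ almost everywhere on $\bigcup\RR_l$.

Automorphisms and permutations of the factors preserve $f$ and $\bigcup\RR_l$, so they preserve $c$. Slides act trivially on $B$. Thus $f-c\circ\pi$ is $\out(G)$-invariant. It vanishes almost everywhere on $\bigcup\RR_l$, and hence on $\RR$.
\end{proof}

\section{Lyapunov exponents outside $\RR(M)$}\label{zero}

Let $Z=\X\setminus\RR$, a closed invariant set. In this section we prove part (b) of Theorem \ref{main}. Fix a Hermitian metric on $\X$, and let $\mathbb D$ be the unit disc.

\subsection{Holomorphic discs of non-redundant characters}

\begin{lemma}\label{discs}
For each compact set $K'\subset\X'$ there is a constant $\beta$ such that every holomorphic map $\phi:\mathbb D\to\X$ with $\phi(\mathbb D)\subset Z$ and $\phi(0)\in K'$ satisfies $\|\phi'(0)\|\le\beta$.
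\end{lemma}

\begin{proof}
Let $g\in\mathcal W$, and choose $A=G_i*G_j$ containing $g$. The image of $A$ is Zariski dense at $\phi(0)$, hence at all points of $\mathbb D$ outside a discrete set. Let $u$ be the coordinate of $F\circ\phi$ corresponding to $g$.

Suppose $u$ is nonconstant and takes a value in $(0,4)$. Lift $\phi$ to a family of representations near a point where it does so. Lemma \ref{family} then gives a redundant character in $\phi(\mathbb D)$, which is a contradiction.

So $u$ is constant or takes its values in $\C\setminus\{1,2\}$. The density of the hyperbolic metric of that domain is bounded below on bounded sets. The Schwarz--Pick lemma therefore bounds $|u'(0)|$ in terms of $K'$. Since $F$ is an immersion on $K'$, the lemma follows.
\end{proof}

\subsection{A distortion estimate}

The next lemma says that a small disc pointing in a direction of fastest growth can be enlarged to a definite size without losing control of its shape.

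\begin{lemma}\label{distortion}
Given $r,b,C_0,C_1>0$ and $\lambda>4\epsilon>0$, there is $\delta>0$ with the following property. Let $f_0,\dots,f_{m-1}$ be holomorphic maps from the ball of radius $r$ in $\C^d$ to $\C^d$, satisfying
$$|f_j(v)-Df_j(0)v|\le b|v|^2.$$
Put $A_{i,j}=Df_{i-1}(0)\cdots Df_j(0)$, with $A_{j,j}$ the identity. Let $u\in\C^d$, put $u_j=A_{j,0}u$, and assume $u_m\ne0$. Suppose that for $0\le j\le i\le m$,
\begin{equation}\label{hyp}
\|A_{i,j}\|\le C_0e^{2\epsilon(m-j)+\lambda(i-j)},\qquad
|u_j|\le C_1e^{-(\lambda-\epsilon)(m-j)}|u_m|.
\end{equation}
Then the map $z\mapsto f_{m-1}\circ\cdots\circ f_0(zu/|u_m|)$ is defined for $|z|<\delta$ and takes its values in the ball of radius $r$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that
$$2C_1\delta<r\qquad\text{and}\qquad 4bC_0C_1\delta\sum_{p\ge1}e^{-(\lambda-4\epsilon)p}\le1.$$
Let $v_0=zu/|u_m|$ and $v_{j+1}=f_j(v_j)$. We show by induction on $i$ that
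$$|v_i|\le2C_1\delta e^{-(\lambda-\epsilon)(m-i)}.$$
If this holds for all smaller indices, then $v_i$ is defined and
$$v_i=\frac{zu_i}{|u_m|}+\sum_{j<i}A_{i,j+1}\bigl(f_j(v_j)-Df_j(0)v_j\bigr).$$
The first term has norm at most $C_1\delta e^{-(\lambda-\epsilon)(m-i)}$. The $j$th term of the sum has norm at most
$$4bC_0C_1^2\delta^2\,e^{2\epsilon(m-j)+\lambda(i-j)-2(\lambda-\epsilon)(m-j)}
=4bC_0C_1^2\delta^2\,e^{-\lambda(m-i)}e^{-(\lambda-4\epsilon)(m-j)}.$$
By the choice of $\delta$, the sum has norm at most $C_1\delta e^{-\lambda(m-i)}$. This completes the induction.
\end{proof}

\subsection{Vanishing of the exponents}

\begin{proposition}\label{vanish}
In any bounded subsystem, $\lambda(\omega)=0$ for almost every $\omega$ with $x(\omega)\in Z$.
\end{proposition}

\begin{proof}
Suppose not. After restricting to an invariant subset of positive measure and normalizing, we may assume that $x(\Omega)\subset Z$ and $\lambda>4\epsilon$ on $\Omega$, for some $\epsilon>0$.

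\emph{Coordinates.} Cover the closure of $x(\Omega)$ by finitely many holomorphic charts. Assign to each point, measurably, one of these charts that contains a ball of a fixed radius about it. Translate the chart so that the point is the origin. We may arrange that the resulting norms on tangent spaces are uniformly comparable to the Hermitian metric.

Since $\gamma$ takes finitely many values, there are $r,b>0$ such that, in these coordinates at $x(\omega)$ and $x(T\omega)$, the map $\gamma(\omega)$ is defined on the ball of radius $r$ and satisfies the quadratic estimate of Lemma \ref{distortion}. We take $r$ smaller than the fixed radius, and we use the coordinate norms in \eqref{tempered}.

\emph{Choice of an orbit.} The law of $x$ is absolutely continuous. So there are a compact set $K'\subset\X'$ and a constant $C_0$ such that
$$\Omega_0=\{\omega: x(\omega)\in K',\ C(\omega)\le C_0\}$$
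has probability greater than $1/2$. Call $m\ge0$ \emph{good} for $\omega$ if $T^m\omega\in\Omega_0$. By Birkhoff's theorem, the good times have density greater than $1/2$ for a set of $\omega$ of positive measure.

By Fubini's theorem and the Lebesgue density theorem in $\C$, almost every point of $Z$ is a density point of $Z$ within each complex coordinate line through it, in each of our charts. By absolute continuity we can fix an $\omega$ for which $x(\omega)$ has this property, Oseledets' theorem holds, and the good times have density greater than $1/2$.

Write $x_j=x(T^j\omega)$ and $g_j=\gamma(T^{j-1}\omega)\cdots\gamma(\omega)$. Let $f_j$ be $\gamma(T^j\omega)$ in the coordinates at $x_j$ and $x_{j+1}$. Choose a coordinate vector $u\notin E'(\omega)$, and put $u_j=A^j(\omega)u$. Then $|u_j|\to\infty$.

\emph{The estimates \eqref{hyp} hold at every good time $m$.} By \eqref{tempered}, for $j\le i\le m$,
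$$\|A_{i,j}\|\le C(T^j\omega)e^{(\lambda+\epsilon)(i-j)}
\le C_0e^{\epsilon(m-j)}e^{(\lambda+\epsilon)(i-j)},$$
which gives the first estimate. Let $u'\ne0$ be the component of $u$ in $E(\omega)$. The ratio $|u_j|/|A^j(\omega)u'|$ tends to $1$, so it lies in $[D^{-1},D]$ for some $D$ and all $j\ge0$. The backward estimate in \eqref{tempered}, applied at $T^m\omega$, now gives the second estimate with $C_1=D^2C_0$. This constant does not depend on $m$.

\emph{Limit discs lie in $Z$.} Let $\delta$ be given by Lemma \ref{distortion}. For good $m$ define
$$\psi_m(z)=g_m\bigl(x_0+zu/|u_m|\bigr),\qquad|z|<\delta,$$
where the sum is taken in the chart at $x_0$. By Lemma \ref{distortion} and Montel's theorem, these maps form a normal family.

Let $\psi$ be a limit along good times tending to infinity. Since $Z$ is invariant, $\psi_m(z)\in Z$ if and only if $x_0+zu/|u_m|\in Z$. By the choice of $x_0$, the proportion of the disc $|z|<\delta$ on which this holds tends to $1$. If $\psi$ took a value in the open set $\RR$, then a fixed open subset of the disc would be mapped into $\RR$ by $\psi_m$ for all large $m$ in the sequence. Hence the image of $\psi$ lies in $Z$.

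\emph{The contradiction.} Fix $L\ge1$. The good times have density greater than $1/2$, so there are infinitely many $m$ such that $m$ and $m+L$ are both good. The elements $g_{m+L}g_m^{-1}$ range over a finite set. Pass to a subsequence along which this element is a fixed $h\in\out(G)$ and $\psi_m$ converges to some $\psi$.

Then $h\circ\psi$ is a holomorphic map from the disc of radius $\delta$ into $Z$, and it sends $0$ into $K'$. Its derivative at $0$ is the limit of the vectors $u_{m+L}/|u_m|$. By \eqref{hyp} at the good time $m+L$, these vectors have coordinate norm at least $C_1^{-1}e^{(\lambda-\epsilon)L}$. Neither $\delta$ nor $C_1$ depends on $L$. For large $L$ this contradicts Lemma \ref{discs}.
\end{proof}

\section{Lyapunov exponents on $\RR(M)$}\label{positive}

Let $V=\ker d\pi$. This is an $\out(G)$-invariant subbundle of $T\X$. We write $\mathbb P(V_x)$ for the space of real lines in $V_x$. A measurable family of probability measures $m_x$ on $\mathbb P(V_x)$ is \emph{equivariant} if $s_*m_x=m_{sx}$ for all $s\in\out(G)$ and almost every $x$. We first show that no such family exists on $\RR$, and then apply Theorem \ref{ledrappier}.

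\subsection{Equivariant families of measures}

Recall that a \emph{cocycle} for a representation $y:A\to P$ is a map $\eta:A\to\g$ with $\eta(vw)=\eta(v)+\Ad y(v)\,\eta(w)$.

\begin{lemma}\label{cocycle}
Let $y:A\to P$ have dense image. A cocycle that is bounded on $y^{-1}(U)$, for some open neighborhood $U$ of the identity, is a coboundary.
\end{lemma}

\begin{proof}
Let $\eta$ be the cocycle, and let $\Lambda$ be the closure of the subgroup $\{(\eta(w),y(w)):w\in A\}$ of $\g\rtimes P$. The first coordinate is bounded on the part of $\Lambda$ lying over $U$. So $\Lambda\cap\g$ is a bounded subgroup of a vector space, and is trivial. By density and boundedness, the projection of $\Lambda$ to $P$ contains $U$, and so is onto. Thus $\Lambda$ is the graph of a locally bounded cocycle on $P$, which is continuous because its graph is closed. By Whitehead's lemma, every continuous cocycle of the connected semisimple group $P$ in $\g$ is a coboundary.
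\end{proof}

\begin{proposition}\label{nofamily}
No invariant set $\mathcal E\subset\RR$ of positive measure carries an equivariant family of probability measures on $\mathbb P(V)$.
\end{proposition}

\begin{proof}
Suppose $m_x$ is such a family. Let $p_l$ be the restriction map from $\RR_l$ to the characters of $G^{(l)}$. We claim that $m_x$ is carried by $\ker dp_l$ for almost every $x\in\mathcal E\cap\RR_l$.

Choose a local holomorphic lift $\Sigma$ of the dense characters of $G^{(l)}$ to representations. This identifies an open part of $\RR_l$ with $\Sigma\times H_l$, and countably many such parts cover $\RR_l$. The slide by $w\in G^{(l)}$ acts by
$$(y,\rho_l)\mapsto(y,\,y(w)\cdot\rho_l),$$
where $P$ acts freely on $H_l$ by conjugation or by left multiplication.

Fix $y\in\Sigma$ and a $P$-orbit in $H_l$, and parametrize the orbit by $h\in P$. Along the orbit, $V$ is identified with $Q\oplus\g$ as follows. The space $Q\subset T_y\Sigma$ consists of the vectors that fix the characters of the surface factors of $G^{(l)}$ to first order. We regard it as a space of cocycles for $y$, and it contains no nonzero coboundary. A vector $\xi\in\g$ corresponds to the path $\exp(t\xi)h$. The slide by $w$ sends $h$ to $y(w)h$, with derivative
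\begin{equation}\label{shear}
(\eta,\xi)\mapsto\bigl(\eta,\ \eta(w)+\Ad y(w)\,\xi\bigr).
\end{equation}
By Proposition \ref{ergodic} and Fubini's theorem, it is enough to consider a point $y$ and an orbit for which $m_h$ is defined and equivariant for almost every $h$.

Restrict $m_h$ to the set $\{\eta\ne0\}$ and push it forward to $\mathbb P(Q)$. By \eqref{shear}, the result is unchanged when $h$ is replaced by $y(w)h$. Since $y$ has dense image, it equals a fixed measure $\nu$ for almost every $h$.

Suppose $\nu\ne0$, and disintegrate over $\nu$. The fiber over a line $\R\eta$ is identified with $\g$ by $\xi\mapsto\R(\eta,\xi)$. For $\nu$-almost every line we obtain a measurable family of probability measures $n_h$ on $\g$ with the following property. For all $w$ and almost every $h$, the affine map $\xi\mapsto\eta(w)+\Ad y(w)\xi$ sends $n_h$ to $n_{y(w)h}$. Fix one such $\eta\ne0$.

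Choose $c>0$ and a set $J\subset P$ of positive finite Haar measure such that
$$n_h\{|\xi|\le c\}>\tfrac12\qquad\text{for all }h\in J.$$
There is a relatively compact open neighborhood $U$ of the identity such that $J\cap a^{-1}J$ has positive measure for all $a\in U$. If $y(w)\in U$, it follows that some $\xi$ satisfies both $|\xi|\le c$ and $|\eta(w)+\Ad y(w)\xi|\le c$. Hence $\eta$ is bounded on $y^{-1}(U)$. By Lemma \ref{cocycle} it is a coboundary, which is impossible. So $\nu=0$, and the claim is proved.

Now apply the second part of Lemma \ref{pairs} to loxodromic elements in the images of $G_1$, $G_2$ and $G_3$. It shows that the open set $\bigcap_l\RR_l$ meets almost every fiber of $\pi$. By Proposition \ref{ergodic}, $\mathcal E$ agrees up to a null set with $\RR\cap\pi^{-1}(B')$ for a set $B'\subset B$ of positive measure. Therefore $\mathcal E\cap\X'\cap\bigcap_l\RR_l$ has positive measure.

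At almost every point $x$ of this set, $m_x$ is carried by $\bigcap_l\ker dp_l$. Each element of $\mathcal W$ lies in some $G^{(l)}$, so this intersection is contained in $\ker dF=0$. This is impossible for a probability measure on $\mathbb P(V_x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Parts (b) and (c) are Propositions \ref{vanish} and \ref{ergodic}. By (b), almost every non-redundant $x$ has $\lambda_{K_j}(x)=0$ whenever $x\in K_j$. It remains to show that
$$\mathcal E=\{x\in\RR:\lambda_{K_j}(x)=0\text{ for all large }j\}$$
is null. By \eqref{invariance}, it is invariant up to a null set. Suppose it has positive measure.

Trivialize $V$ by a measurable orthonormal frame. For large $j$, the set $N_j=\{x\in K_j:\lambda_{K_j}(x)=0\}$ has positive measure. The confined walk restricted to $N_j$ is stationary, and all its exponents on $V$ vanish. Apply Theorem \ref{ledrappier} to the chain $(x_m,s_m)$. Because $s_1$ is independent of $(x_0,s_0)$, the resulting measures depend only on the position. We thus obtain probability measures $m^j_x$ on $\mathbb P(V_x)$ such that
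$$s_*m^j_x=m^j_{sx}\qquad\text{for }s\in S\text{ and almost every }x\in N_j\cap s^{-1}K_j.$$

Extend each $m^j$ measurably over $\mathcal E$. With $q$ the real rank of $V$, these families lie in the unit ball of the dual of $L^1(\mathcal E,C(\mathbb{RP}^{q-1}))$. Let $m$ be a weak-$*$ limit point. It is again a family of probability measures.

Fix $s\in S$ and an index $i$. For all $j\ge i$, the displayed equation holds almost everywhere on
$$\mathcal E\cap s^{-1}K_i\cap\bigcap_{p\ge i}N_p.$$
On this fixed set the equation is a weak-$*$ closed condition, so $m$ satisfies it. As $i\to\infty$ these sets exhaust $\mathcal E$. Hence $m$ is equivariant, which contradicts Proposition \ref{nofamily}. \qed

\section{Compression bodies with toroidal boundary}\label{toroidal}

We now allow some of $G_1,\dots,G_k$ to be isomorphic to $\Z^2$. The component of $\Hom(\Z^2,P)$ containing the parabolic representations is the closure of the set of conjugates of diagonal representations. Up to a null set, its characters are parametrized by $\Hom(\Z^2,\C^*)$ modulo inversion.

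\begin{proof}[Proof of Theorem \ref{tori}]
Suppose $G_1\cong\Z^2$. For almost every $[\rho]\in\X_0(M)$, Kronecker's theorem shows that $\rho(G_1)$ is dense in the diagonal group, after conjugation. Almost surely $\rho(G_2)$ also contains an element $h$ with $h\{0,\infty\}\cap\{0,\infty\}=\emptyset$. Let $b$ be the conjugate by $h$ of a loxodromic element of $\rho(G_1)$. Let $a\in\rho(G_1)$ be close to the identity with $\tr^2a\notin\R$. By Lemma \ref{dense}, $\rho(G_1*G_2)$ is dense. So almost every character is redundant.

The proof of Proposition \ref{ergodic} applies without change. For a toroidal factor, $Y_i$ is the connected homogeneous space $P/\C^*$, and its points are representations whose images contain loxodromic elements. This proves the second assertion.

For the last assertion, note that the groups $\aut(G_i)$ act independently on the factors. It therefore suffices to show that $\mathrm{SL}(2,\Z)$ acts ergodically on $\Hom(\Z^2,\C^*)=\R^2\times\mathbb T^2$. We use Hedlund's theorem that it acts ergodically on $\R^2$ (\cite{hed}).

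Let $f$ be a bounded invariant function. Let $f_p(v)$, for $p\in\Z^2$, be the Fourier coefficients of $f(v,\cdot)$. Invariance gives $f_p(\gamma v)=f_{\gamma^{\mathsf T}p}(v)$. Suppose that for some $p\ne0$ and $c>0$ we have $|f_p|>c$ on a set $J\subset\R^2$ of positive measure.

The group $U=\{\gamma:\gamma^{\mathsf T}p=p\}$ is unipotent and cyclic, and it acts freely and properly off a line. After shrinking $J$, we may assume that its $U$-translates are disjoint. An ergodic action on a non-atomic space is conservative. So for almost every $v\in J$ there are infinitely many $\gamma$ with $\gamma v\in J$. These lie in distinct cosets $U\gamma$, so the vectors $\gamma^{\mathsf T}p$ are distinct. Thus infinitely many Fourier coefficients of $f(v,\cdot)$ exceed $c$ in modulus, contrary to Parseval's identity. Hence $f=f_0(v)$, which is constant by Hedlund's theorem.
\end{proof}

\end{document}
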